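\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{remark}
\newtheorem{para}{\bf}[section]
\theoremstyle{plain}
\newtheorem{thm}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{prop}[para]{Proposition}
\newtheorem{cor}[para]{Corollary}

\newcommand{\vpi}{\varpi}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\ob}{\breve{\mathfrak o}}
\newcommand{\Fb}{\breve{F}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\XX}{{\mathbb X}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Ql}{\overline{\mathbb Q}_l}
\newcommand{\ip}{[\tfrac{1}{\varpi}]}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rec}{rec}

\begin{document}

\begin{center}
{\Large\bf An elementary determination of the\\
geometric components of the Lubin-Tate tower}
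\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small {\bf Abstract.} By a theorem of Strauch, the geometrically connected
components of the Lubin-Tate space of level $m$ are indexed by
$(\fo/\vpi^m)^\times$, and they are permuted through the determinant, the
reduced norm and the Lubin-Tate character. We give a short proof, valid for
every height and every non-Archimedean local field. A Taylor expansion produces
a function which separates the components. Its fibres are connected by
Eisenstein's criterion, applied at a single prime of the deformation ring.}

\bigskip

\tableofcontents

\section{Introduction}

Let $\fo$ be the valuation ring of a non-Archimedean local field $F$, let $\vpi$
be a uniformizer, and let $\Fb$ be the completed maximal unramified extension of
$F$. Fix a formal $\fo$-module $\XX$ of dimension one and height $n$ over the
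residue field of $\Fb$. Its deformations with a Drinfeld structure of level $m$
are classified by a regular local ring $R_m$, cf.\ \cite{D}. The generic fibres
$$M_m = \Spf(R_m)^{rig}$$
are finite \'etale coverings of the open unit polydisc $M_0$ over $\Fb$. They
form the Lubin-Tate tower, whose cohomology realizes the local Langlands and
Jacquet-Langlands correspondences, cf.\ \cite{Bo}, \cite{HT}.

The cohomology in degree zero was computed by Strauch \cite{St1}, after related
work of de Jong for $F = {\mathbb Q}_p$, cf.\ \cite{dJ1}, Prop.\ 7.4. Strauch
showed that $R_m\ip$ contains the $m$-th Lubin-Tate extension $\Fb_m$ of $\Fb$,
and that $M_m$ is geometrically connected over this field. The components of
$M_m$ over a completed algebraic closure of $\Fb$ are thus indexed by
$(\fo/\vpi^m)^\times$. He also showed that a matrix $g \in GL_n(\fo)$, an
automorphism $b$ of $\XX$ and a Galois automorphism $\tau$ together multiply the
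index by
$$\det(g)\,\Nrd(b)^{-1}\chi(\tau)^{-1} \,,$$
where $\chi$ is the Lubin-Tate character. This note gives a simpler proof of
these results, which are Theorems \ref{components} and \ref{action} below.

\medskip

Here is the argument. We first find a primitive $\vpi^m$-torsion point $t$ of
the Lubin-Tate module in $R_m$. On the polydisc centred at a generic point, the
universal deformation has a connected part of height one, so the determinant of
its torsion is the torsion of the Lubin-Tate module. Taylor's formula carries
this isomorphism over to the polydisc centred at the origin, and $t$ is the
determinant of the universal level structure.

The main simplification concerns connectedness. At the same generic point, one
of Drinfeld's regular parameters of $R_m$ is a primitive torsion point of a
module of height one. It therefore has the same valuation as $t$. So $t$ is a
uniformizer for a discrete valuation on the fraction field of $R_m$, and
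Eisenstein polynomials over $\Fb(t) \simeq \Fb_m$ remain irreducible over that
field. This is geometric integrality. To pass to the rigid space we observe that
the traces attached to an idempotent are bounded power series. Finally, the
action of $b$ is read off from a fixed point.

\medskip

The outline is that of \cite{St1}, and so is the use of Drinfeld's parameters
and of a lift with complex multiplication. The idea of computing the determinant
where the connected part has height one is Raynaud's, cf.\ \cite{R}, Thm.\
4.2.1. The difference lies in the tools. In \cite{St1} the determinant is
obtained from the Zariski-Nagata purity theorem. Connectedness is deduced from
the complete factorization in $R_m$ of a uniformizer of $\Fb_m$, a criterion for
geometric integrality (\cite{EGA}, 18.9.8), the normality of a base change of
$R_m$, de Jong's theorem on generic fibres of normal formal schemes (\cite{dJ2},
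7.3.5), and Conrad's theorem on geometric components (\cite{Co}, 3.2.3). The
action of $b$ is found from the norm compatibility in local class field theory.
None of these is used here. Beyond textbook algebra we need only the facts
recalled in section 2, namely Drinfeld's description of $R_m$ and the theory of
formal modules of height one.

Our Lemma \ref{transfer} is a version for coverings of Dwork's transfer
principle for $p$-adic differential equations, cf.\ \cite{K}, ch.\ 9.
Differential operators were used in a similar way by Altman and Kleiman
\cite{AK} to prove purity. The trace argument in Lemma \ref{idempotents} is the
classical one for the finiteness of integral closures. The prime which appears
in Proposition \ref{integral} is also studied in \cite{St3}, where its
decomposition and inertia groups are determined.

\medskip

There are other approaches. The function $t$ can be obtained from exterior
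powers of $\vpi$-divisible modules, cf.\ \cite{He} and \cite{W}, sec.\ 2.5, or
at infinite level, cf.\ \cite{SW}, sec.\ 6.4. For $p$-adic fields, the
description of the components has been extended to unramified Rapoport-Zink
spaces by Chen \cite{Ch}, and to local Shimura varieties, cf.\ \cite{G} and the
introduction of \cite{GL}. These works prove much more, but they rest on
Dieudonn\'e theory, $p$-adic Hodge theory or the theory of diamonds.

\medskip

{\bf Notation.} The residue field of $\fo$ has $q$ elements. We write $\ob$ for
the valuation ring of $\Fb$, and $\FF$ for its residue field. Since $\FF$ is
algebraically closed, every finite extension $E$ of $\Fb$ is totally ramified;
its valuation ring is denoted by $\fo_E$. We let $C$ be a completed algebraic
closure of $\Fb$, and $\Gamma$ the absolute Galois group of $\Fb$, which acts on
$C$. We fix $m \ge 1$ and put
$$U_m = (\fo/\vpi^m)^\times \,, \qquad e = |U_m| = (q-1)q^{m-1} \,.$$
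An element of an $\fo/\vpi^m$-module is {\it primitive} if it is not killed by
$\vpi^{m-1}$. A finite \'etale algebra is {\it split} if it is a product of
copies of the base ring. All formal modules have dimension one, and heights are
taken relative to $F$.

\section{Preliminaries}

The material of this section is standard.

\begin{para}\label{functor}
Let $\Lambda$ be a complete noetherian local $\ob$-algebra with residue field
$\FF$. A deformation of $\XX$ over $\Lambda$ is a formal $\fo$-module $X'$ over
$\Lambda$ with an isomorphism $\iota: \XX \to X'_\FF$. A structure of level $m$
on it is an $\fo$-linear map $\phi'$ from $(\vpi^{-m}\fo/\fo)^n$ to the maximal
ideal of $\Lambda$, made into a module by $X'$, such that
$\prod_{\vpi a = 0}(T - \phi'(a))$ divides $[\vpi]_{X'}(T)$.

The ring $\fo_B = \End_\fo(\XX)$ is the maximal order of a central division
algebra $B$ of dimension $n^2$ over $F$. Its residue field is $\FF_{q^n}$, and
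$\Nrd$ denotes the reduced norm. A pair $(g,b) \in GL_n(\fo) \times
\fo_B^\times$ sends the isomorphism class of $(X',\iota,\phi')$ to that of
$(X',\iota \circ b,\phi' \circ g)$. This is a right action.
\end{para}

\begin{thm}[Drinfeld]\label{drinfeld}
(i) There is a universal deformation $X$ of $\XX$ over $R = \ob[[u]]$, where
$u = (u_1,\ldots,u_{n-1})$. In suitable coordinates, and with $u_1$ read as $1$
if $n=1$, one has
$$[\vpi]_X(T) \equiv u_1T^q \mod (\vpi, T^{q+1}) \,.$$

(ii) There is a universal structure $\phi$ of level $m$ on $X$, defined over a
regular local ring $R_m$ which is finite and free over $R$. It maps each basis
of $(\vpi^{-m}\fo/\fo)^n$ over $\fo/\vpi^m$ to a regular system of parameters of
$R_m$.

(iii) Put $A = R\ip$ and $A_m = R_m\ip$. Then $A_m$ is \'etale over $A$. The
finite flat $\fo$-module scheme $X[\vpi^m] = \Spec R[[T]]/([\vpi^m]_X(T))$
becomes \'etale over $A$, and over $A_m$ it is identified by $\phi$ with the
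constant module $(\vpi^{-m}\fo/\fo)^n$.
\end{thm}

See \cite{D}, Props.\ 4.2 and 4.3, together with \cite{GH}, Prop.\ 5.7, for the
congruence and \cite{St2}, Thm.\ 2.1.2, for (iii). We write $K$ and $K_m$ for
the fraction fields of $R$ and $R_m$. By \ref{functor}, each $\gamma \in
GL_n(\fo) \times \fo_B^\times$ induces an $\ob$-algebra automorphism $\gamma^*$
of $R_m$.

\begin{para}\label{height one}
Let $LT$ be the Lubin-Tate module with $[\vpi](T) = \vpi T + T^q$, cf.\
\cite{LT}. Brackets without a subscript refer to $LT$. Its primitive
$\vpi^m$-torsion points are the roots of the Eisenstein polynomial
$$\Phi_m(T) = [\vpi^m](T)/[\vpi^{m-1}](T)$$
of degree $e$. Fix a root $\lambda \in C$ and put $\Fb_m = \Fb(\lambda)$. The
roots of $\Phi_m$ are the $e$ distinct elements $[c](\lambda) \in \ob[\lambda]$,
$c \in U_m$. The character $\chi: \Gamma \to \fo^\times$ is defined by requiring
$\tau(\lambda) = [\chi(\tau)](\lambda)$ for all $m$.

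We shall use the uniqueness of modules of height one in the following form.
{\it Let $\Lambda$ be a complete noetherian local $\ob$-algebra whose maximal
ideal contains $\vpi$ and whose residue field is algebraically closed. A formal
$\fo$-module over $\Lambda$ whose reduction has height one is isomorphic to
$LT_\Lambda$.} Indeed, the reductions are isomorphic by \cite{D}, Prop.\ 1.7,
and in height one there is only one deformation, cf.\ \cite{GH}, sec.\ 12, or
\cite{Ha}, sec.\ 22.4.
\end{para}

\section{The determinant of the module of torsion points}

\begin{para}\label{generic disc}
Embed the discrete valuation ring $R_{(\vpi)}$ in a complete discrete valuation
ring $W$ with uniformizer $\vpi$ and algebraically closed residue field, cf.\
\cite{M}, Thm.\ 29.1. Since $R \cap \vpi W = \vpi R$, we have $A \cap W = R$.
Take new variables $h = (h_1,\ldots,h_{n-1})$ and consider the Taylor expansion
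$$\theta: R \longrightarrow R[[h]] \subset W[[h]] \,, \qquad
f(u) \mapsto f(u+h) \,.$$
We think of $W[[h]]$ as the ring of the unit polydisc around a generic point.
The next lemma says that a covering which is trivial on this polydisc is
trivial.
\end{para}

\begin{lemma}\label{transfer}
Let $N$ be a finite \'etale $A$-algebra. If its base change along
$\theta: A \to W[[h]]\ip$ is split, then $N$ is split.
\end{lemma}

\begin{proof}
As $A$ is normal, $N$ is a product of domains. We may thus assume that $N$ is a
domain, of degree $d$ say, and we have to show that $d=1$. Let $S$ be the
integral closure of $R$ in $N$, so that $N = S\ip$. Since $N$ is \'etale,
$\theta$ extends uniquely to a homomorphism $\theta_N: N \to N[[h]]$ which is
the identity modulo $h$. We claim that
$$\theta_N(S) \subset S[[h]] \,.$$

The splitting is given by $d$ homomorphisms $\tilde\sigma_i: N \to W[[h]]\ip$
extending $\theta$. Their reductions $\sigma_i: N \to W\ip$ modulo $h$ split
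$N \otimes_A W\ip$. If we apply $\sigma_i$ to the coefficients of $\theta_N$, we
get a second lift of $\sigma_i$ to $W\ip[[h]]$ which extends $\theta$. By
\'etaleness it equals $\tilde\sigma_i$. Now let $s \in S$, and let $s'$ be a
coefficient of $\theta_N(s)$. As $W[[h]]$ is normal, it contains
$\tilde\sigma_i(s)$. So $\sigma_i(s') \in W$ for all $i$, and the characteristic
polynomial $\prod_i (T - \sigma_i(s'))$ of $s'$ has coefficients in
$A \cap W = R$. This proves the claim.

Next we move the centre of the expansion to the origin. Let $y: N \to E$ be the
map onto a residue field of $N/(u)$. Then $[E:\Fb] \le d$ and
$y(S) \subset \fo_E$. Applying $y$ to the coefficients of $\theta_N$ gives a
homomorphism $S \to \fo_E[[h]]$ which sends $f(u) \in R$ to $f(h)$. When $h$ is
renamed $u$, this is a homomorphism of $R$-algebras
$$S \longrightarrow \fo_E[[u]] = \fo_E \otimes_{\ob} R \,.$$
It induces a map of $K$-algebras from the field $N \otimes_A K$, of degree $d$,
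to $E \otimes_{\Fb} K$, which has dimension at most $d$. This map must be
bijective. Hence $[E:\Fb] = d$, and $E$ embeds over $\Fb$ in $N \otimes_A K$,
and then by $\sigma_1$ in $W\ip$. But $E/\Fb$ is totally ramified and $\vpi$ is
a uniformizer of $W$. So $d=1$.
\end{proof}

\begin{para}\label{Y}
Let $Y$ be the formal $\fo$-module over $W[[h]]$ obtained by applying $\theta$
to the coefficients of the power series defining $X$. As $u_1$ is a unit in $W$,
its reduction has height one by \ref{drinfeld} (i). So by \ref{height one}
$$Y \simeq LT_{W[[h]]} \,.$$
Moreover, $Y[\vpi^m]$ is the identity component of the finite flat group scheme
$\theta^*(X[\vpi^m])$. To see this, write $[\vpi^m]_X(T)$ as a unit of $R[[T]]$
times a distinguished polynomial $P$. Then $\theta^*(X[\vpi^m])$ is the spectrum
of $W[[h]][T]/(\theta P)$. The local factor of this ring at the origin is
$W[[h,T]]/(\theta P)$, which is the ring of $Y[\vpi^m]$, and the two module
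structures are given by the same power series.
\end{para}

Over $A$ we regard $X[\vpi^m]$ and $LT[\vpi^m]$ as \'etale local systems of free
$\fo/\vpi^m$-modules, of ranks $n$ and $1$.

\begin{thm}\label{determinant}
Over $A$ there is an isomorphism
$\delta: \bigwedge^n X[\vpi^m] \to LT[\vpi^m]$.
\end{thm}

\begin{proof}
The scheme of such isomorphisms is a $U_m$-torsor over $\Spec A$. By Lemma
\ref{transfer} it is enough to find a section of it over $W[[h]]\ip$. By
\ref{Y}, the connected-\'etale sequence over $W[[h]]$ reads
$$0 \longrightarrow LT[\vpi^m] \longrightarrow \theta^*(X[\vpi^m])
\longrightarrow Q \longrightarrow 0 \,.$$
The \'etale quotient $Q$ is constant, because $W[[h]]$ is strictly henselian.
After $\vpi$ is inverted, the first two terms are locally free of ranks $1$ and
$n$ over $\fo/\vpi^m$. A primitive element of a free $\fo/\vpi^m$-module belongs
to a basis, so $Q$ is free of rank $n-1$. Thus over $W[[h]]\ip$ we have
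$$\textstyle \bigwedge^n \theta^*(X[\vpi^m]) \simeq
LT[\vpi^m] \otimes \bigwedge^{n-1} Q \simeq LT[\vpi^m] \,,$$
as required.
\end{proof}

As $m$ is arbitrary, the absolute Galois group of $K$ acts through $\chi$ on the
determinant of the Tate module of $X$. This is \cite{St1}, Thm.\ 3.3.

\begin{cor}\label{t}
The polynomial $\Phi_m$ has a root $t \in R_m$ such that $g^*t = [\det g](t)$
for all $g \in GL_n(\fo)$.
\end{cor}

\begin{proof}
Choose a basis $a_1,\ldots,a_n$ of $(\vpi^{-m}\fo/\fo)^n$ and put
$$t = \delta\big(\phi(a_1) \wedge \cdots \wedge \phi(a_n)\big)
\in LT[\vpi^m](A_m) \,.$$
This is a primitive torsion point in the domain $A_m$, hence a root of $\Phi_m$.
It lies in $R_m$ because $R_m$ is normal. The automorphism $g^*$ sends $\phi(a)$
to $\phi(ga)$, and it commutes with $\delta$ because it is the identity on $A$.
The formula follows.
\end{proof}

We make $A_m$ an $\Fb_m$-algebra by sending $\lambda$ to $t$. This gives a
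morphism $M_m \to \Sp(\Fb_m)$.

\section{The components and the action of the three groups}

We first prove connectedness for the ring $A_m$, then for the rigid space, and
then we compute the group action.

\begin{prop}\label{integral}
(i) There is a valuation $v$ on $K_m$, extending that of $\Fb$ with
$v(\vpi) = 1$, whose value group is $\frac{1}{e}{\mathbb Z}$.

(ii) For every finite extension $E$ of $\Fb_m$, the ring
$A_m \otimes_{\Fb_m} E$ is a domain.
\end{prop}

\begin{proof}
(i) Embed $K_m$ over $K$ in an algebraic closure of $W\ip$, and let $v$ be the
valuation of that field. Put $h=0$ in \ref{Y}. An isomorphism of formal modules
over $W$ preserves the valuations of points, so $X[\vpi^m]$ has a primitive
point $x$ with $v(x) = 1/e$. By \ref{drinfeld} (iii) we have $x = \phi(a)$ for a
primitive $a$. As $a$ belongs to a basis, \ref{drinfeld} (ii) shows that $xR_m$
is a non-zero prime ideal.

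Since $R_m$ is integral over $R$, we have $v \ge 0$ on $R_m$, and the prime
$\{r \in R_m : v(r) > 0\}$, which lies over $\vpi R$, has height one. It
contains $xR_m$, so the two are equal. Every non-zero element of $R_m$ is
therefore a power of $x$ times an element of valuation zero.

(ii) The extension $E/\Fb_m$ is totally ramified, so $E = \Fb_m[T]/(f)$ for an
Eisenstein polynomial $f$. By (i), a uniformizer of $\Fb_m$ is a uniformizer of
$(K_m,v)$. Hence $f$ is an Eisenstein polynomial over $K_m$ too, and
$A_m[T]/(f)$ is a subring of the field $K_m[T]/(f)$.
\end{proof}

\begin{para}
For a complete subfield $E$ of $C$ containing $\Fb$, put
$M_{m,E} = M_m \times_{\Fb} \Sp(E)$. The space $M_{0,E}$ is the open unit
polydisc, so its functions form a subring of $E[[u]]$. As $R_m$ is finite and
free over $R$, we have
$$A_m \otimes_{\Fb} E \;\subset\; \cO(M_{m,E}) = R_m \otimes_R \cO(M_{0,E})
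\;\subset\; R_m \otimes_R E[[u]] \,.$$
To find the connected components of $M_{m,E}$ is to find the idempotents of the
ring in the middle.
\end{para}

\begin{lemma}\label{idempotents}
Let $E \subset C$ be a finite extension of $\Fb$ which splits the \'etale
$\Fb$-algebra $A_m/(u)$. Then every idempotent $\epsilon$ of $\cO(M_{m,C})$ lies
in $A_m \otimes_{\Fb} E$.
\end{lemma}

\begin{proof}
The rings $R_m \otimes_R E[[u]]$ and $R_m \otimes_R C[[u]]$ are $(u)$-adically
complete, and by the choice of $E$ their quotients by $(u)$ have the same
idempotents. Idempotents lift uniquely, so $\epsilon$ lies in the first ring.

Let $r \in R_m$, and let $\Tr$ be the trace of the covering
$M_{m,C} \to M_{0,C}$. Then $\Tr(\epsilon r)$ is a power series with
coefficients in $E$ which converges on $M_{0,C}$. Its value at a point is a sum
of values of $r$ at points of the fibre. These have absolute value at most $1$,
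as $r$ is integral over $R$. By Cauchy's inequalities,
$$\Tr(\epsilon r) \in \fo_E[[u]] = R \otimes_{\ob} \fo_E \,.$$
Let $(r_i)$ be a basis of $R_m$ over $R$. Since $A_m$ is \'etale over $A$, there
is a dual basis $(r_i')$ of $A_m$ for the trace form. Then
$\epsilon = \sum_i \Tr(\epsilon r_i)\,r_i'$ lies in $A_m \otimes_{\Fb} E$.
\end{proof}

\begin{thm}\label{components}
Let $E'$ be a complete field with $\Fb_m \subset E' \subset C$, for instance a
finite extension of $\Fb_m$ or $C$ itself. Then $M_{m,E'}$ has exactly
$(q-1)q^{m-1}$ connected components, namely the fibres
$$M^c = \{\, t = [c](\lambda) \,\} \,, \qquad c \in U_m \,,$$
of the morphism $M_{m,E'} \to \Sp(\Fb_m \otimes_{\Fb} E')$.
\end{thm}

\begin{proof}
Choose $E$ as in Lemma \ref{idempotents} and containing $\Fb_m$. Then
$$A_m \otimes_{\Fb} E \;=\; \prod_{c \in U_m}
(A_m \otimes_{\Fb} E)\big/\big(t \otimes 1 - 1 \otimes [c](\lambda)\big) \,.$$
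The factor with index $c$ is $A_m \otimes_{\Fb_m} E$, formed with the embedding
$\lambda \mapsto [c](\lambda)$ of $\Fb_m$ in $E$. It is a domain by Proposition
\ref{integral}. By the lemma, the minimal non-zero idempotents of $\cO(M_{m,C})$
are therefore the characteristic functions of the $e$ fibres $M^c$. They lie in
the subring $\cO(M_{m,E'})$, so the same holds over $E'$.
\end{proof}

The group $GL_n(\fo) \times \fo_B^\times \times \Gamma$ acts on $M_{m,C}$ from
the right, an element $\tau \in \Gamma$ acting by the automorphism which is
$1 \otimes \tau$ on functions. It acts on cohomology by pullback. Let $l$ be a
prime not dividing $q$. Let $\rec: \Gamma \to \fo^\times$ be the restriction to
inertia of the reciprocity map of $F$ which takes arithmetic Frobenius elements
to uniformizers. Explicitly, $\rec = \chi^{-1}$, cf.\ \cite{LT}.

\begin{thm}\label{action}
(i) Under the bijection $U_m \to \pi_0(M_{m,C})$, $c \mapsto M^c$, an element
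$(g,b,\tau)$ of $GL_n(\fo) \times \fo_B^\times \times \Gamma$ acts as
multiplication by
$$\det(g)\,\Nrd(b)^{-1}\chi(\tau)^{-1} \,.$$

(ii) As a representation of this group,
$$H^0(M_{m,C},\Ql) \;\simeq\; \bigoplus_{\omega: U_m \to \Ql^\times}
(\omega \circ \det) \otimes (\omega \circ \Nrd)^{-1} \otimes
(\omega \circ \rec) \,,$$
the sum being taken over all characters of $U_m$.
\end{thm}

\begin{proof}
(i) The automorphism $\tau$ pulls the function $t - [c](\lambda)$ back to
$t - [c\chi(\tau)](\lambda)$. So it maps $M^{c\chi(\tau)}$ to $M^c$, as claimed.

For $\gamma \in GL_n(\fo) \times \fo_B^\times$, the element $\gamma^*t$ is a
root of $\Phi_m$ in the domain $R_m$. Hence $\gamma^*t = [\psi(\gamma)](t)$ for
a character $\psi$ with values in $U_m$, and $\gamma$ maps $M^c$ to
$M^{c\psi(\gamma)}$. Corollary \ref{t} says that $\psi(g,1) = \det(g)$. It
remains to show that $\psi(1,b) = \Nrd(b)^{-1}$. We may assume that the residue
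class of $b$ generates the cyclic group $\FF_{q^n}^\times$, since the preimage
of a generator generates $\fo_B^\times$.

The field $F(b)$ then has degree at most $n$ and residue degree at least $n$. So
it is unramified of degree $n$, with valuation ring $\fo' = \fo[b]$. The action
of $\fo'$ on the tangent space of $\XX$ is a map $\fo' \to \FF$, which lifts to
an embedding $\fo' \to \ob$ over $\fo$. In this way $\XX$ becomes a formal
$\fo'$-module whose height relative to $F(b)$ is one. By \ref{drinfeld} (i),
applied to $\fo'$, it has a deformation $(X',\iota)$ over $\ob$ as an
$\fo'$-module. Regard this as a point of $M_0$, and choose a point
$z = (X',\iota,\phi')$ of $M_{m,C}$ above it.

The $\fo'/\vpi^m$-module $X'[\vpi^m](C)$ has $q^{nm}$ elements and contains a
primitive one, so it is free of rank one. Consequently
$[b]_{X'} \circ \phi' = \phi' \circ g$ for some $g \in GL_n(\fo)$ with
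$$\det(g) \equiv N_{F(b)/F}(b) = \Nrd(b) \mod \vpi^m \,.$$
Now $[b]_{X'}$ is an isomorphism from $(X',\iota,\phi')$ to
$(X',\iota \circ b,\phi' \circ g)$. So $(g,b)$ fixes $z$, and with it the
component containing $z$. Thus $\psi(g,b) = 1$, which gives
$\psi(1,b) = \Nrd(b)^{-1}$.

(ii) The space $H^0$ consists of the $\Ql$-valued functions on
$\pi_0(M_{m,C}) = U_m$, and the characters $\omega$ form a basis of it. By (i),
pullback by $(g,b,\tau)$ multiplies $\omega$ by the scalar
$\omega(\det(g)\Nrd(b)^{-1}\rec(\tau))$.
\end{proof}

{\it Remark.} In \cite{St1} the component $M^c$ carries the label $c^{-1}$, and
the Galois action is computed on idempotents instead of on components. The two
inversions cancel, so the formulas agree.

\medskip

To treat the whole tower, write $\lambda_m$ and $t_m$ for $\lambda$ and $t$. Both
$[\vpi](t_{m+1})$ and $t_m$ are roots of $\Phi_m$ in the domain $R_{m+1}$.
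Replacing $t_{m+1}$ successively by $[c](t_{m+1})$ for suitable units $c$, we may
therefore assume that $[\vpi](t_{m+1}) = t_m$ for all $m$, and likewise for the
$\lambda_m$. The transition maps on components are then the projections
$U_{m+1} \to U_m$. Hence
$$\varprojlim_m \pi_0(M_{m,C}) \simeq \fo^\times \,,$$
with the action given in Theorem \ref{action} (i). The decomposition in (ii)
holds for $\varinjlim_m H^0(M_{m,C},\Ql)$, with $\omega$ running over the
characters of $\fo^\times$ which have open kernel.

\end{document}
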